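\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{finprob}{The finiteness problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{\mathrm{id}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\jzus}{$(\vee,0,1)$-se\-mi\-lattice}
\newcommand{\jzs}{$(\vee,0)$-se\-mi\-lattice}

\begin{document}

\title[Ideal semilattices and finiteness conditions]
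{Ideal semilattices of rings and monoids with finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a distributive \jzus\ of size $\aleph_1$ that is not the
semilattice of finitely generated ideals of any unital ring that has finite
stable rank or is stably finite. The same holds for closed ideals of unital
Banach algebras, in particular of C*-algebras. This removes the exchange
hypothesis from a theorem of Wehrung. We also locate the limits of that
theorem.
\begin{itemize}
\item[---] Every distributive \jzus\ of size $\aleph_1$ is represented by a
directly finite ring, and by a refinement monoid with a directly finite
order-unit.
\item[---] Some distributive \jzus\ of size $\aleph_2$ is represented by a
strongly separative refinement monoid, but by no Riesz monoid with a
directly finite order-unit. This solves a problem of Wehrung.
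\item[---] A semilattice of size $\aleph_1$ is represented by a dimension
group as soon as it is represented by a refinement monoid whose elements
have finite stable rank.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Denote by $\Idc R$ the semilattice of finitely generated two-sided ideals of
a ring~$R$. The problem of representing a distributive \jzs\ $S$ in this
form is governed by the size of $S$.
\begin{itemize}
\item[---] If $S$ is countable, then $S\cong\Idc R$ for a locally matricial
algebra $R$. This is due to G.\,M. Bergman; see \cite{GoWe}.
\item[---] If $|S|=\aleph_1$, then $S\cong\Idc R$ for a von~Neumann regular
ring $R$, see \cite{Wehr00}.
\item[---] If $|S|=\aleph_2$, there may be no such ring at all, see
\cite{RTW}.
\end{itemize}

Bergman's rings have stable rank one, and F. Wehrung proved in \cite{Wehr04}
that this cannot be achieved in size $\aleph_1$: \emph{there is a
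distributive \jzus\ of size $\aleph_1$ that is not the maximal semilattice
quotient $\nabla(M)$ of any Riesz monoid $M$ with an order-unit of finite
stable rank}. Hence it is not the semilattice of finitely generated,
idempotent-generated ideals of any exchange ring of finite stable rank. For
dimension groups, P.~R\r{u}\v{z}i\v{c}ka had found a counterexample of size
$\aleph_2$ in \cite{Ruzi1}, and he later found one that is the union of a
countable chain of Boolean semilattices \cite{Ruzi2}.

All these obstructions read the ideals off a monoid with Riesz
decomposition, so they apply only to rings with many idempotents. They also
leave open what happens for weaker finiteness conditions.

\begin{finprob}
Which finiteness conditions can be ruled out by the ideal lattice of a ring,
or by the maximal semilattice quotient of a Riesz monoid, and from which
cardinality on?
\end{finprob}

In Section~\ref{S:Aleph1} we remove the exchange hypothesis
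(Theorem~\ref{T:Main}). \emph{There is a distributive \jzus\ $T$ of size
$\aleph_1$ such that every unital ring $R$ with $\Idc R\cong T$, and every
unital Banach algebra $R$ whose lattice of closed ideals is isomorphic to
$\Id T$, has infinite stable rank and is not stably finite.} The semilattice
comes from R\r{u}\v{z}i\v{c}ka's construction, and the counting argument is
Wehrung's. The new point is that $T$ has enough complements to produce the
required idempotents in an arbitrary ring.

One would like to replace ``stably finite'' by ``directly finite'' here. We
prove in Sections \ref{S:DFMon} and~\ref{S:DFRing} that this is impossible,
both for monoids and for rings (Theorems \ref{T:DFMon} and~\ref{T:DFRing}).
\emph{For every $n$, every distributive \jzus\ of size at most $\aleph_1$
is isomorphic to $\Idc R$ for a ring $R$ with $M_n(R)$ directly finite, and
to $\nabla(M)$ for a refinement monoid $M$ with an order-unit $u$ such that
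$nu$ is directly finite.}

For Riesz monoids, direct finiteness can be ruled out one cardinal higher.
In Section~\ref{S:Aleph2} we construct \emph{a strongly separative
refinement monoid $M$ of size $\aleph_2$ such that no Riesz monoid $L$ with
$\nabla(L)\cong\nabla(M)$ has a directly finite order-unit}
(Theorem~\ref{T:Aleph2}). This gives a negative answer to
\cite[Problem~2]{Wehr04}, which asks whether the semilattices represented by
strongly separative refinement monoids are represented by interpolation
groups.

In Section~\ref{S:Dim} we show that the answer to that problem is positive
in size $\aleph_1$, in a stronger form (Theorem~\ref{T:Dim}). Among
refinement monoids, the kind of infiniteness found in \cite{Wehr04} is then
the only obstruction to representation by dimension groups, and thus by
locally matricial algebras. Section~\ref{S:Pbs} lists what we have not been
able to settle.

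\section{Basic concepts}\label{S:Basic}

Monoids are commutative and written additively. We write $x\leq y$ if
$x+z=y$ for some $z$, and $x\propto y$ if $x\leq ny$ for some $n\geq1$. The
semilattice $\nabla(M)$ is the ordered set associated with the preordering
$\propto$, and $[x]$ is the class of $x$. The functor $\nabla$ preserves
finite products and direct limits. An \emph{order-unit} is an element whose
class is the largest one. We denote by $\Id S$ the ideal lattice of a
semilattice $S$. In a \jzus\ we assume $0\neq1$, and we call two elements
\emph{complementary} if their join is $1$ and their only common lower bound
is~$0$.

A monoid is \emph{conical} if $x+y=0$ implies $x=0$, \emph{simple} if every
nonzero element is an order-unit, and \emph{strongly separative} if $x+y=2y$
implies $x=y$. It is a \emph{Riesz monoid} if $x\leq y+z$ implies $x=y'+z'$
for some $y'\leq y$ and $z'\leq z$. It is a \emph{refinement monoid} if,
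whenever $a_0+a_1=b_0+b_1$, some $2\times2$ matrix has row sums $a_i$ and
column sums $b_j$. In a Riesz monoid, $[x]\leq a\vee b$ implies $x=y+z$ with
$[y]\leq a$ and $[z]\leq b$. An \emph{interpolation group} is a partially
ordered abelian group whose positive cone has refinement; equivalently,
$f_0,f_1\leq g_0,g_1$ implies $f_0,f_1\leq h\leq g_0,g_1$ for some $h$. A
\emph{dimension group} is a directed, unperforated interpolation group, see
\cite{Gpoag}.

An element $e$ is \emph{directly finite} if $e+x=e$ implies $x=0$. It has
\emph{finite stable rank} if there is $k\geq1$ such that $ke+a\leq e+b$
always implies $a\leq b$. Such elements form a submonoid, and in a strongly
separative monoid $k=2$ works for every $e$, see \cite[Section~3]{Wehr04}.

Rings are unital, apart from the path algebras of Section~\ref{S:DFRing}. A
ring $R$ is \emph{directly finite} if $xy=1$ implies $yx=1$, and
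\emph{stably finite} if every $M_n(R)$ is directly finite. Let $V(R)$ be the
monoid of isomorphism classes of finitely generated projective right
modules. By Warfield's cancellation theorem \cite{Warf}, if $f\in R$ is
idempotent and $fRf$ has finite Bass stable rank, then the class of $fR$ has
finite stable rank in $V(R)$. If $R$ is an exchange ring, then $V(R)$ is a
refinement monoid generated by these classes, and $\nabla(V(R))$ is the
semilattice of finitely generated, idempotent-generated ideals of $R$, see
\cite{AGOP} and \cite[Section~6.1]{Wehr04}.

\begin{lemma}\label{L:F}
If $e$ has finite stable rank and $(n+1)e\leq ne+y$, where $n\geq1$, then
$e\propto y$.
\end{lemma}

\begin{proof}
By induction, $(n+m)e\leq ne+my$ for all $m$. With $k$ as above, choose $m$
so that $n+m=nk+1$. Then $n$ cancellations give $e\leq my$.
\end{proof}

\begin{lemma}\label{L:Factor}
Let $M$ be a Riesz monoid and let $c\in\nabla(M)$ have a complement. If
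$e+x\leq e+y$, with $[y]\leq c$ and $[x]\nleq c$, then $e$ is not directly
finite.
\end{lemma}

\begin{proof}
Let $p$ be a complement of $c$. Write $e=e'+e''$ and $x=x'+x''$ with
$[e'],[x']\leq p$ and $[e''],[x'']\leq c$. Then $[x']\neq0$. Since
$e'+x'\leq e'+(e''+y)$, we have $e'+x'=u+v$ with $u\leq e'$ and
$v\leq e''+y$. Now $[v]\leq p,c$, so $v\leq0$. Therefore $e'+x'\leq e'$, and
$e+x'\leq e$.
\end{proof}

A \emph{$2$-ladder} is a lattice with zero in which every principal ideal is
finite and every element has at most two lower covers. There is one of size
$\aleph_1$, see \cite{Dito}. The following lemma is the starting point of
\cite{Wehr00}; we recall its proof.

\begin{lemma}\label{L:Ladder}
Every distributive \jzus\ $S$ of size at most $\aleph_1$ is the direct limit
of a system $(2^{X_i},\varphi_{ij})$ of finite powerset semilattices and
$(\vee,0,1)$-homomorphisms, indexed by an infinite $2$-ladder $\Lambda$,
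with $|X_0|=1$.
\end{lemma}

\begin{proof}
By \cite[Theorem~6.6]{GoWe}, $S$ is a direct limit of finite Boolean
semilattices. So the inclusion of a finite $(\vee,0,1)$-subsemilattice into
$S$ factors through a finite Boolean semilattice. After cutting the latter
down to the image of $1$, both factors preserve~$1$. Write
$S=\{s_j\mid j\in\Lambda\}$ with $s_0=0$. By induction, choose a finite
subsemilattice $D_j$ containing $0$, $1$, $s_j$ and the images of the maps
$2^{X_i}\to S$ for $i<j$, and a factorization $D_j\to2^{X_j}\to S$. Let
$\varphi_{ij}$ be the composite $2^{X_i}\to D_j\to2^{X_j}$. These maps
commute, and two elements with the same image in $S$ are identified at every
later stage.
\end{proof}

We take the $X_i$ pairwise disjoint. To lift such a system by a class of
maps closed under composition, we argue by induction on $k\in\Lambda$. It
suffices to define the object at $k$ and the maps from the lower covers of
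$k$. If there are two lower covers $j_1$, $j_2$, the two resulting maps from
$j_1\wedge j_2$ must coincide.

\section{The example in size $\aleph_1$}\label{S:Aleph1}

Let $\mathcal B$ be the Boolean algebra of subsets of $\omega_1$ generated
by the intervals. Let $\mathcal I$ consist of its bounded members, so that
the members of $\mathcal F=\mathcal B\setminus\mathcal I$ are those
containing a final segment. We put
\[
T=(\{\es\}\times\mathcal I)\cup
((\mathcal B\setminus\{\es\})\times\mathcal F),
\]
ordered componentwise. This is an instance of the construction of
\cite{Ruzi1}. It differs from the example of \cite{Wehr04} in that the first
coordinate ranges over a Boolean algebra.

Clearly $T$ is a \jzus\ of size $\aleph_1$. To check distributivity, let
$(x,y)\leq(x_0,y_0)\vee(x_1,y_1)$. If $x=\es$, use the two elements
$(\es,y\cap y_i)$. If $x$ meets both $x_i$, use the elements
$(x\cap x_i,y\cap y_i)$. If $x\neq\es$ and, say, $x\cap x_1=\es$, use
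$(x,y\cap y_0)$ and $(\es,y\setminus y_0)$.

For $\alpha,\xi<\omega_1$, consider the elements
\[
i_\alpha=(\es,\alpha),\quad b_\alpha=(\omega_1,\omega_1\setminus\alpha),
\quad a_\xi=(\{\xi\},\omega_1),\quad
a'_\xi=(\omega_1\setminus\{\xi\},\omega_1),
\]
and the ideal $T_0=\{\es\}\times\mathcal I$ generated by the $i_\alpha$. The
following facts are immediate.
\begin{enumerate}
\item[(T1)] The elements $i_\alpha$ and $b_\alpha$ are complementary. The
only nonzero common lower bound of $i_{\alpha+1}$ and $b_\alpha$ is the atom
$(\es,\{\alpha\})$, which has the complement $i_\alpha\vee b_{\alpha+1}$.
\item[(T2)] $a_\xi\vee a'_\xi=1$. The set of common lower bounds of $a_\xi$
and $a'_\xi$ is $T_0$, and so is that of $a_\xi$ and $a_\eta$ for
$\xi\neq\eta$.
\item[(T3)] If $t\in T\setminus T_0$, then some $t\vee i_\gamma$ lies above
all elements of $T_0$.
\end{enumerate}

\begin{theorem}\label{T:Main}
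Let $R$ be either a ring with $\Idc R\cong T$, or a unital Banach algebra
whose lattice of closed ideals is isomorphic to $\Id T$. Then $R$ has a
simple direct factor $Q$ with the following property: for some $n$, every
finitely generated free $Q$-module is a direct summand of $Q^n$. In
particular, $R$ is not stably finite, and it has infinite stable rank.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the lattice of all ideals, respectively of all closed
ideals, of~$R$. Let $\Phi\colon\Id T\to\mathcal L$ be an isomorphism, and
identify elements of $T$ with principal ideals. A proper ideal of a unital
Banach algebra has proper closure. So, in both cases, two ideals that
generate $R$ in $\mathcal L$ have sum $R$.

By (T1), $R=\Phi(i_\alpha)\oplus\Phi(b_\alpha)$. Hence
$\Phi(i_\alpha)=z_\alpha R$ for an increasing family of central idempotents
$z_\alpha$. The ideal $I=\bigcup_\alpha z_\alpha R$ belongs to $\mathcal L$,
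because every countable subset of $I$ lies in one $z_\alpha R$. Thus
$I=\Phi(T_0)$.

By (T2), there are $x_\xi\in\Phi(a_\xi)$ with $1-x_\xi\in\Phi(a'_\xi)$. Let
$J_\xi$ be the least member of $\mathcal L$ containing $x_\xi$. As
$\Phi(a'_\xi)$ is proper and contains $I$, we have $J_\xi\nsubseteq I$. By
(T3), $I\subseteq J_\xi\vee z_\gamma R$ for some $\gamma$. Replacing $x_\xi$
by $x_\xi+z_\gamma(1-x_\xi)$ preserves the two membership conditions and
replaces $J_\xi$ by $J_\xi\vee z_\gamma R$. So we may assume that
$I\subseteq J_\xi$.

Then $Rx_\xi R+\Phi(b_\alpha)=R$ for all $\alpha$. Multiplying by
$z_\alpha$, we get an expression
\begin{equation}\label{Eq:full}
z_\alpha=\sum_{l<n}r_lx_\xi s_l\qquad(r_l,s_l\in R).
\end{equation}
For fixed $\xi$, the least possible $n$ is a nondecreasing function of
$\alpha<\omega_1$, so it is bounded. There are uncountably many $\xi$, so
there are a countably infinite set $X\subset\omega_1$ and one $n\geq1$ for
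which \eqref{Eq:full} is solvable for all $\xi\in X$ and all $\alpha$.

By (T2), the elements $x_\xi(1-x_\xi)$ and $x_\xi x_\eta$, for distinct
$\xi,\eta\in X$, lie in $I$. Hence they all lie in some $z_\alpha R$. Put
$Q=(z_{\alpha+1}-z_\alpha)R$. This is a direct factor of $R$ and, by (T1),
an atom of $\mathcal L$, so it is a simple ring. The images $f_\xi$ of the
$x_\xi$ in $Q$, for $\xi\in X$, are orthogonal idempotents. By
\eqref{Eq:full} for $\alpha+1$, the module $Q$ is a direct summand of
$(f_\xi Q)^n$. Adding over $k$ elements of $X$, we find that $Q^k$ is a
direct summand of $Q^n$.

Taking $k=n+1$ shows that $M_n(Q)$, hence $M_n(R)$, is not directly finite.
By Lemma~\ref{L:F}, applied in $V(Q)$ with $y=0$, the ring $Q$ has infinite
stable rank. So does $R$, of which $Q$ is a quotient.
\end{proof}

\begin{corollary}
No unital C*-algebra that is stably finite, or has finite stable rank, has
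its lattice of closed ideals isomorphic to $\Id T$.
\end{corollary}

The semilattice $T$ also has the property of the example in \cite{Wehr04}.
The argument given there yields a little more than is stated, and we repeat
it for comparison with Theorem~\ref{T:DFMon}.

\begin{proposition}\label{P:Riesz}
Let $M$ be a Riesz monoid with $\nabla(M)\cong T$, and let $e$ be an
order-unit. Then $e$ has infinite stable rank, and some multiple of $e$ is
not directly finite.
\end{proposition}

\begin{proof}
Choose $x_\xi$ with $[x_\xi]=a_\xi$. As above, there are $m,n\geq1$ such
that infinitely many $\xi$ satisfy the following: $x_\xi\leq me$, and for
each $\alpha$ there is $y$ with $[y]\leq b_\alpha$ and $e\leq nx_\xi+y$. Let
$X$ consist of $mn+1$ such indices. By \cite[Lemma~2.3]{Wehr04},
$\sum_{\xi\in X}x_\xi\leq me+d$, where $d$ is a sum of elements each lying
below two distinct $x_\xi$. By (T2), $[d]\leq i_\alpha$ for some $\alpha$.
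Hence $(mn+1)e\leq mne+y$ for some $y$ with
$[y]\leq i_\alpha\vee b_{\alpha+1}$. Apply Lemmas \ref{L:F}
and~\ref{L:Factor}.
\end{proof}

\section{Directly finite refinement monoids}\label{S:DFMon}

\begin{definition}
A \emph{gauged monoid} is a conical monoid with a distinguished element
$e\neq0$ such that every $x\neq0$ has a multiple $mx\nleq e$. A homomorphism
$f\colon M\to M'$ preserving distinguished elements is \emph{tight} if,
whenever $f(x)+y'=e$, there is $y\in M$ with $f(y)=y'$ and $x+y=e$.
\end{definition}

In a gauged monoid, $e$ is directly finite. If $f$ is tight, then
$f(x)\leq e$ implies $x\leq e$. So if, in addition, $M$ is gauged, then
$f(x)=0$ implies $x=0$. Tight maps are closed under composition. The direct
limit of a chain of gauged monoids and tight maps is gauged, and the
limiting maps are tight.

The next two lemmas adapt to tight maps the method of unitary extensions of
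\cite{Wehr98s}.

\begin{lemma}\label{L:Push}
Let $f_s\colon M_0\to M_s$, for $s=1,2$, be tight maps of gauged monoids.
Then their pushout $M$ is gauged, and the maps $M_s\to M$ are tight.
\end{lemma}

\begin{proof}
The monoid $M$ is the quotient of $M_1\times M_2$ by the equivalence
generated by the moves
$(x_1+f_1(c),x_2)\leftrightarrow(x_1,x_2+f_2(c))$. The class of $(0,0)$ is a
singleton, so $M$ is conical. We claim that the class of $(e,0)$ is
\[
Z=\{(f_1(a),f_2(b))\mid a+b=e\}.
\]
By symmetry it suffices to show that $Z$ is closed under moves from left to
right. If $(x_1+f_1(c),x_2)=(f_1(a),f_2(b))$ with $a+b=e$, then
$x_1+f_1(c+b)=e$. So $x_1=f_1(a')$ with $a'+c+b=e$, and
$(x_1,x_2+f_2(c))=(f_1(a'),f_2(b+c))\in Z$.

Suppose now that $(x,0)+(y_1,y_2)=(f_1(a),f_2(b))$ with $a+b=e$. Then
$(y_1,y_2)$ is equivalent to $(y_1+f_1(b),0)$, and $x+y_1+f_1(b)=e$. Thus
$M_1\to M$ is tight, and so is $M_2\to M$. Every nonzero element of $M$ lies
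above the image of a nonzero element of $M_1$ or $M_2$, so $M$ is gauged.
\end{proof}

\begin{lemma}\label{L:Refine}
Every gauged monoid has a tight map into a simple gauged refinement monoid.
\end{lemma}

\begin{proof}
Let $M$ be gauged, and let $a_0+a_1=b_0+b_1$ with all four terms nonzero.
Let $F$ be the monoid of $2\times2$ matrices over $\ZZ^+$. Let $r_i$ and
$k_j$ be the characteristic matrices of row $i$ and of column $j$. They
generate the submonoid $A=\{c\in F\mid c_{00}+c_{11}=c_{01}+c_{10}\}$, with
the single defining relation $r_0+r_1=k_0+k_1$. Hence there is a
homomorphism $\pi\colon A\to M$ with $\pi(r_i)=a_i$ and $\pi(k_j)=b_j$.

Let $M'$ be the pushout of $\pi$ and the inclusion $A\subseteq F$, viewed as
a quotient of $M\times F$. The given equation has a refinement in $M'$.
Since $c\in A$ and $c+d\in A$ imply $d\in A$, the class of $(x,0)$ is
$\{(y,c)\mid c\in A,\ y+\pi(c)=x\}$. It follows that $M'$ is conical and
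that $M\to M'$ is tight. Suppose that $c\neq0$ and $4m(0,c)\leq e$ in $M'$.
Then $\pi(d)\leq e$ for some $d\in A$ having an entry at least $4m$. Such a
$d$ is a sum of at least $4m$ generators, so one of the elements $ma_i$,
$mb_j$ lies below $e$. This fails for large $m$. Hence $M'$ is gauged.

Equations with a zero term always have a refinement. By transfinite
iteration, $M$ therefore has a tight map into a gauged monoid in which all
equations of $M$ are refined. Collapse all elements of that monoid that are
not below $e$ to a single element $\infty$. The quotient is gauged and
simple, and the quotient map is tight. Repeat the whole procedure $\omega$
times and take the direct limit.
\end{proof}

Let $C$ be the Cantor space, and let $M[C]$ be the monoid of locally
constant maps $C\to M$. Gauged monoids and tight maps are preserved by
finite nonempty products and by the functor $M\mapsto M[C]$. Diagonal maps
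need not be tight, and the role of $C$ below is to absorb them.

\begin{theorem}\label{T:DFMon}
Let $S$ be a distributive \jzus\ of size at most $\aleph_1$, and let
$n\geq1$. Then $S\cong\nabla(M)$ for a conical refinement monoid $M$ with an
order-unit $u$ such that $nu$ is directly finite.
\end{theorem}

\begin{proof}
Use the system of Lemma~\ref{L:Ladder}. For $i<j$ and
$\es\neq Y\subseteq X_j$, put
\[
Y^i=\{p\in X_i\mid\varphi_{ij}(\{p\})\cap Y\neq\es\}.
\]
This set is nonempty. We write $q^i$ for $\{q\}^i$. We shall construct
simple gauged refinement monoids $M_p$, with products
$M_Y=\prod_{p\in Y}M_p$, and commuting maps
$f_{ij}\colon M_{X_i}\to M_{X_j}$. We require that, for $i<j$ and
$q\in X_j$, the $q$-component of $f_{ij}$ be a composite
\begin{equation}\label{Eq:adm}
M_{X_i}\longrightarrow M_{q^i}\longrightarrow M_{q^i}[C]\longrightarrow M_q
\end{equation}
of the projection, the inclusion of constants, and a tight map.

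Suppose that $f_{ij}$ has this form, and let $\es\neq Y\subseteq X_j$. Apply
the functor $(-)[C]$ to the tight maps in \eqref{Eq:adm} and take the
product over $q\in Y$. A finite nonempty disjoint union of copies of
$C\times C$ is homeomorphic to $C$. So we obtain a tight map
\begin{equation}\label{Eq:tY}
M_{Y^i}[C]\cong\prod_{q\in Y}M_{q^i}[C\times C]\longrightarrow M_Y[C].
\end{equation}
For each $x\in M_{X_i}$, it sends the constant $x|_{Y^i}$ to the constant
$f_{ij}(x)|_Y$. In particular, maps of the required form are closed under
composition.

Start with $M_{X_0}=\ZZ^+$ and $e=n$. Let $k>0$ and $r\in X_k$. If $k$ has
one lower cover $j$, apply Lemma~\ref{L:Refine} to $M_{r^j}[C]$ to obtain
$M_r$. Suppose that $k$ has two lower covers $j_1$, $j_2$, with meet $i$.
Then \eqref{Eq:tY} gives tight maps $M_{r^i}[C]\to M_{r^{j_s}}[C]$ for
$s=1,2$. Apply Lemma~\ref{L:Push} to them, and Lemma~\ref{L:Refine} to the
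pushout, to obtain $M_r$. Evaluation on constants shows that the two
resulting maps $M_{X_i}\to M_r$ coincide. This completes the construction.

Let $M=\varinjlim M_{X_i}$, and let $u$ be the image of $1\in M_{X_0}$. Then
$M$ is a conical refinement monoid, and $e=nu$ is a directly finite
order-unit, because this holds at each stage. Supports identify
$\nabla(M_{X_i})$ with $2^{X_i}$. Tight maps send nonzero elements to
nonzero elements, so $\nabla(f_{ij})=\varphi_{ij}$. Hence
$\nabla(M)\cong S$.
\end{proof}

\section{Directly finite rings}\label{S:DFRing}

Fix a field $K$ and an integer $n\geq1$. Call a finite family \emph{thin} if
no element occurs in it more than $n$ times. We shall construct, naturally
in a set $\Omega$, an algebra $A(\Omega)$ with idempotents $\eps_u$ for
$u\in\Omega$. Every nonzero element will generate $A(\Omega)$ as an ideal,
but only by means of long sums, while thin sums will behave as in a free
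algebra.

The use of long relations and of a weak algorithm goes back to P.\,M. Cohn
\cite{Cohn}. Twisted infinite repeats were used to produce simple algebras
with finite projections by M. R{\o}rdam \cite{Rord}.

\subsection{A path algebra with relations}
We define recursively a quiver with vertex set $\Omega$, in which each arrow
$t$ has a \emph{level} and a \emph{weight} $N(t)$. Paths are read from left
to right, and $|\sigma|$ is the length of $\sigma$. A \emph{word} of
\emph{shape} $\sigma=t_1\cdots t_d$ is obtained by attaching to each $t_k$
an index $l_k$ with $0\leq l_k<N(t_k)$. The word whose shape is the trivial
path at $u$ is denoted by $\eps_u$. Let $E_\sigma$ be the vector space with
basis the words of shape $\sigma$, so that
$E_\sigma=E_{t_1}\otimes\dots\otimes E_{t_d}$.

A \emph{key} is a triple $\kappa=(u,\Sigma,z)$, where $u\in\Omega$, $\Sigma$
is a finite set of previously defined paths, all from a vertex $v$ to a
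vertex $w$, and $z$ is a word with shape in $\Sigma$. Each key gives two new
arrows, $a^\kappa$ from $u$ to $v$ and $b^\kappa$ from $w$ to $u$. Their
level is the least positive integer exceeding the levels of all arrows in
$\Sigma$. Their weight is
\begin{equation}\label{Eq:weight}
N_\kappa=1+n\max_{\lambda\in\Sigma}\,(|\lambda|+1)\dim E_\lambda.
\end{equation}
There are no other arrows.

A \emph{window} in a path is an occurrence of $a^\kappa\lambda b^\kappa$,
where $\kappa=(u,\Sigma,z)$ and $\lambda\in\Sigma$. Its two \emph{ends} have
larger level than all its interior arrows. Hence \emph{two distinct windows
are either disjoint, or one lies in the interior of the other}. A word is
\emph{normal} if none of its windows has index $0$ at both ends.

Let $A=A(\Omega)$ be the algebra $\bigoplus_\sigma E_\sigma$, with
concatenation as product, modulo the relations
\begin{equation}\label{Eq:rel}
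\sum_{l<N_\kappa}a^\kappa_l\,z'\,b^\kappa_l=\delta_{z,z'}\,\eps_u,
\end{equation}
for all keys $\kappa=(u,\Sigma,z)$ and all normal words $z'$ with shape in
$\Sigma$. Use \eqref{Eq:rel} to rewrite $a^\kappa_0z'b^\kappa_0$. Each new
word is shorter, or has the same length and fewer zero indices. There are no
overlap ambiguities, by the property of windows, and no inclusion
ambiguities, because $z'$ is normal. By the Diamond Lemma \cite{Berg}, the
normal words form a basis of $A$. In particular, an injection
$h\colon\Omega\to\Omega'$ induces, functorially, an embedding
$A(\Omega)\to A(\Omega')$, which we also denote by $h$. It preserves
weights.

Put $A(u,v)=\eps_uA\eps_v$. Let $\deg x$ be the largest length of a normal
word occurring in $x$, with $\deg0=-\infty$. The associated graded algebra
$\bar A$ is obtained by replacing the right-hand side of \eqref{Eq:rel} by
$0$. Thus
\[
\bar A=\bigoplus_\sigma E_\sigma/Z_\sigma.
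\]
Here $Z_\sigma$ is the sum, over all windows $W$ of $\sigma$, of the spaces
of tensors having the factor $\omega_W=\sum_la^\kappa_l\otimes b^\kappa_l$
at the two ends of $W$.

For linear forms $\alpha$ on $E_{a^\kappa}$ and $\beta$ on $E_{b^\kappa}$
with $(\alpha\otimes\beta)(\omega_W)=1$, let $\pi_W^{\alpha,\beta}$ be the
operator on $E_\sigma$ that acts by
$t\mapsto t-(\alpha\otimes\beta)(t)\,\omega_W$ on the two ends of $W$ and
trivially elsewhere. Operators attached to distinct windows act on distinct
tensor factors, so they commute. If $\alpha$ and $\beta$ are always taken to
be the coordinates of index $0$, the product of these operators is the
normal form map of $\bar A$.

\begin{lemma}\label{L:Trans}
Let $(v_i)_{i\in I}$ be thin, and let $y_i\in\bar A(v_i,w)$ be homogeneous
of degree at least $m$. Suppose that $y_j$ is nonzero of degree $m$. Then
there is a linear map $\tau\colon\bar A\eps_w\to\bar A\eps_{v_j}$, lowering
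degrees by $m$, such that $\tau(y_j)=\eps_{v_j}$ and $\tau(xy_i)=x\tau(y_i)$
for all $x\in\bar A$ and $i\in I$.
\end{lemma}

\begin{proof}
Represent the $y_i$ by their normal forms. Choose a word occurring in $y_j$,
and let $\rho$ be its shape. Let $\psi\colon E_\rho\to K$ give the
coefficient of that word in the normal form, scaled to take the value $1$ on
the $\rho$-component of $y_j$. Then $\psi$ vanishes on $Z_\rho$. It is a
tensor product of linear forms, each involving either one position or the
two ends of a window of $\rho$.

Call a window $W$ of a path $\sigma\rho$ \emph{straddling} if it begins in
$\sigma$ and ends in $\rho$. Let $a^\kappa\lambda b^\kappa\rho'$ be the
suffix of $\sigma\rho$ that begins with such a window. No window of $\rho$
contains the right end of $W$. So $\psi=\psi'\otimes\psi''$, where $\psi''$
is a form on $E_{\rho'}$.

We choose a nonzero form $\beta$ on $E_{b^\kappa}$ such that
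\begin{equation}\label{Eq:kill}
(\id\otimes\beta\otimes\psi'')(y)=0
\end{equation}
whenever $y$ is a component of some $y_i$ of shape $\lambda'b^\kappa\rho'$,
with $\lambda'$ a suffix of $\lambda$. There are $|\lambda|+1$ suffixes
$\lambda'$. By thinness, each of them concerns at most $n$ indices $i$. Each
component imposes at most $\dim E_\lambda$ linear conditions on $\beta$. So
$\beta$ exists, by \eqref{Eq:weight}. Choose $\alpha$ with
$(\alpha\otimes\beta)(\omega_W)=1$, and put $\pi_W=\pi_W^{\alpha,\beta}$. We
make these choices depend only on the suffix
$a^\kappa\lambda b^\kappa\rho'$.

Define $\tau$ to be zero on shapes that do not end with $\rho$, and put
\[
\tau=(\id\otimes\psi)\circ\prod_{W\text{ straddling}}\pi_W\colon
E_{\sigma\rho}\longrightarrow E_\sigma.
\]
A factor $\omega_W$ is annihilated by $\pi_W$ if $W$ is straddling, and by
$\psi$ if $W$ lies in $\rho$. It survives if $W$ lies in $\sigma$. Hence
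$\tau(Z_{\sigma\rho})\subseteq Z_\sigma$, and $\tau$ is well defined on
$\bar A\eps_w$. Clearly $\tau(y_j)=\eps_{v_j}$.

Let $x$ be a word and let $y$ be a component of some $y_i$, composable
with~$x$. If the shape of $y$ does not end with $\rho$, then
$\tau(xy)=0=\tau(y)$, since $y$ has length at least~$m$. Otherwise, the
straddling windows in the shape of $xy$ overlap, so they form a chain
$W_1\subset\dots\subset W_s$. Let $W_1,\dots,W_r$ be those that lie within
the shape of~$y$. Then
\[
\tau(xy)-x\tau(y)=\sum_{r<h\leq s}
(\id\otimes\psi)(\pi_{W_h}-\id)\,\pi_{W_{h-1}}\cdots\pi_{W_1}(x\otimes y).
\]
In the term of index $h$, the operators $\pi_{W_k}$ with $k<h$ act only on
the interior of $W_h$. The form $\beta$ is applied at the right end of
$W_h$, and $\psi''$ is applied to the positions that follow. As $W_h$ begins
within $x$, this term vanishes by \eqref{Eq:kill}.
\end{proof}

A matrix \emph{over} a family $(v_i)$ has its $(i,k)$ entry in $A(v_i,v_k)$.
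The identity matrix has the $\eps_{v_i}$ on its diagonal.

\begin{lemma}\label{L:Row}
Let $(v_i)_{i\in I}$ be thin, and let $x$ be a row with entries
$x_i\in A(u,v_i)$. There is an invertible matrix $U$ over $(v_i)$ such that
$x'=xU$ satisfies
\[
\deg\sum_ix'_iy_i=\max_i\,(\deg x'_i+\deg y_i)
\]
for all $w$ and all $y_i\in A(v_i,w)$. If, moreover, $xy=\eps_u$ for some
column $y$, then $x'$ has exactly one nonzero entry, and this entry is a
scalar multiple of $\eps_u$.
\end{lemma}

\begin{proof}
Choose $U$ so as to minimize the sum of $1+\deg x'_i$ over the nonzero
entries of $x'$. Suppose that the formula fails, and let $I'$ be the set of
indices at which the maximum is attained. The leading forms then satisfy
$\sum_{i\in I'}\bar x'_i\bar y_i=0$ in $\bar A$. Choose $j\in I'$ with
$\deg y_j$ minimal. Lemma~\ref{L:Trans} gives
$\bar x'_j+\sum_{i\in I'\setminus\{j\}}\bar x'_i\tau(\bar y_i)=0$. So an
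elementary column operation lowers the degree of $x'_j$, a contradiction.

If $xy=\eps_u$, the formula applied to $U^{-1}y$ shows that some $x'_i$ has
degree $0$. This entry is a nonzero scalar multiple of $\eps_u$. It can be
used to clear the other entries, so these are zero by minimality.
\end{proof}

\subsection{Column-finite matrices}
Let $R(\Omega)$ be the unital $K$-algebra of column-finite
$\Omega\times\Omega$ matrices with $(u,v)$ entry in $A(u,v)$.

\begin{proposition}\label{P:DF}
The ring $M_n(R(\Omega))$ is directly finite.
\end{proposition}

\begin{proof}
We first make an observation. Let $(v_i)$ be thin. Let $X'$ have $k$ rows,
with entries in $A(u,v_i)$, and let $Y'$ have $k$ columns, with entries in
$A(v_i,u)$. \emph{If $X'Y'$ is the identity matrix, then $u$ occurs at least
$k$ times in $(v_i)$.} Indeed, by Lemma~\ref{L:Row} we may assume that the
first row of $X'$ has a single nonzero entry, a scalar multiple of $\eps_u$,
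at an index $i_0$. Then $v_{i_0}=u$, and all columns of $Y'$ but the first
vanish at $i_0$. Delete the first row, the first column and the index $i_0$,
and use induction.

View the elements of $M_n(R(\Omega))$ as column-finite matrices indexed by
$\Omega\times n$. Every finite set of indices gives a thin family. Suppose
that $XY=1$ and $YX\neq1$. A nonzero column $z$ of $1-YX$ satisfies $Xz=0$.
We may replace $(X,Y,z)$ by $(XU,U^{-1}Y,U^{-1}z)$ for any invertible $U$.
So we may assume that the support $F$ of $z$ has the least possible size.

Suppose that some row of $X$ has a nonzero entry in $F$. Apply
Lemma~\ref{L:Row} to the restriction of this row to $F$. The degree formula
shows that $U^{-1}z$ vanishes at every index where the new row does not.
This contradicts the minimality of $F$. So all columns of $X$ indexed by $F$
are zero.

Pick $(u,l)\in F$. Take the $n$ rows of $X$ and the $n$ columns of $Y$
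indexed by $\{u\}\times n$. Their product is the identity matrix, and it can
be computed using finitely many indices, all outside $F$. At most $n-1$ of
these indices lie over $u$, contrary to the observation.
\end{proof}

\begin{theorem}\label{T:DFRing}
Let $S$ be a distributive \jzus\ of size at most $\aleph_1$, let $K$ be a
field, and let $n\geq1$. Then $S\cong\Idc R$ for a unital $K$-algebra $R$
such that $M_n(R)$ is directly finite.
\end{theorem}

\begin{proof}
Use the system of Lemma~\ref{L:Ladder}, and attach a countably infinite set
$\Omega_p$ to each $p\in\bigcup_iX_i$. For $i<j$, a \emph{tiling} over
$\varphi_{ij}$ is a family of sets $H_{qp}$ of injections
$\Omega_p\to\Omega_q$, for $p\in X_i$ and $q\in X_j$, with two properties:
\begin{itemize}
\item[---] $H_{qp}$ is infinite if $q\in\varphi_{ij}(\{p\})$, and empty
otherwise;
\item[---] for each $q$, the images of the members of the sets $H_{qp}$ form
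a partition of $\Omega_q$.
\end{itemize}
Tilings exist, since $\varphi_{ij}$ preserves $1$, and they compose in the
obvious way. Any two tilings over $\varphi_{ij}$ differ by permutations of
the sets $\Omega_q$. Indeed, choose bijections $h\mapsto h'$ between the
corresponding sets of injections, and send $h(v)$ to $h'(v)$. So, when
$k\in\Lambda$ has two lower covers, we may choose tilings from both and then
correct one of them to make the square commute. By induction, we obtain a
commuting system of tilings.

Put $R_i=\prod_{p\in X_i}R(\Omega_p)$. Define a unital homomorphism
$f_{ij}\colon R_i\to R_j$ by letting $f_{ij}(x)_q$ be the block-diagonal
matrix with blocks $h(x_p)$, for $p\in X_i$ and $h\in H_{qp}$. These maps
commute. Let $R=\varinjlim R_i$. Direct finiteness passes to products and
direct limits, so $M_n(R)$ is directly finite by Proposition~\ref{P:DF}.

We claim that \emph{for $i<j$ and $x\in R_i$, every nonzero component
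$x'=f_{ij}(x)_q$ generates $R(\Omega_q)$ as an ideal}. There is $p$ with
$H_{qp}\neq\es$ such that $x_p$ has a nonzero entry $y\in A(v,w)$. Let
$\Sigma$ be the set of shapes of the normal words in $y$, and let $z$ be one
of these words, with coefficient $c\neq0$. Choose bijective enumerations
$H_{qp}=\{h_k\mid k<\omega\}$ and $\Omega_q=\{u_k\mid k<\omega\}$. The keys
$\kappa_k=(u_k,h_k(\Sigma),h_k(z))$ all have the same weight $N$. For $l<N$,
let $P_l$ have the entries $a^{\kappa_k}_l$ at the positions $(u_k,h_k(v))$,
and let $Q_l$ have the entries $b^{\kappa_k}_l$ at the positions
$(h_k(w),u_k)$, all other entries being zero. These matrices are
column-finite, and \eqref{Eq:rel} gives $\sum_{l<N}P_lx'Q_l=c\cdot1$. This
proves the claim.

For $x\in R_i$, put $\supp x=\{p\mid x_p\neq0\}$. We have
$\supp f_{ij}(x)=\varphi_{ij}(\supp x)$, so supports induce a surjection
$\nu\colon R\to S$. If $x\in\sum_kRy_kR$, then clearly
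$\nu(x)\leq\bigvee_k\nu(y_k)$. Conversely, this inequality means that
$\supp x\subseteq\bigcup_k\supp y_k$ at some stage. By the claim, $x$ then
belongs to the ideal generated by the $y_k$ at any later stage. Therefore
$\sum_kRy_kR\mapsto\bigvee_k\nu(y_k)$ is an isomorphism from $\Idc R$
onto~$S$.
\end{proof}

For $S=T$, Theorem~\ref{T:Main} shows that no single ring works for all $n$.

\section{The example in size $\aleph_2$}\label{S:Aleph2}

The use of Kuratowski's free set theorem in representation problems comes
from \cite{Wehr98}. Our monoid is an explicit condensate, in the sense of
\cite{GiWe}, of a cube-shaped diagram. Cubes with no lifting by dimension
groups were studied in \cite{TuWe}.

Let $N=\{0,\eps,2\eps,\dots\}\cup\{1,2,3,\dots\}$ be the monoid generated by
$1$ and $\eps$ with the relation $1+\eps=1$. It is conical and strongly
separative. It also has refinement. To see this, consider
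$a_0+a_1=b_0+b_1$. If all four terms are multiples of $\eps$, or none is,
use refinement in $\ZZ^+$. Otherwise we may assume that $a_1$ is a multiple
of $\eps$ and $a_0$ is not. Then the matrix with rows $(b_0,b_1)$ and
$(a_1,0)$ is a refinement, provided that we label the $b_j$ so that $b_0$ is
not a multiple of $\eps$.

For a finite $X\subset\omega_2$, let $F_X$ be the monoid of maps $f$ from
the powerset of $\omega_2$ to $\ZZ^+$ such that $f(U)$ depends only on
$U\cap X$. Let $t=\{\xi<\eta<\zeta\}$ be a three-element subset of
$\omega_2$ with $t\nsubseteq X$. Define a homomorphism
$\nu_t^X\colon F_X\to N$ by
\[
\nu_t^X(f)=
\begin{cases}
f(\es)+f(t)+f(\{\xi\})\eps,&\text{if }\eta\in X,\\
f(\es)+f(t),&\text{if }\eta\notin X.
\end{cases}
\]
If $X\subseteq Y$ and $t\nsubseteq Y$, then $\nu_t^Y$ extends $\nu_t^X$. The
only case to check is $\eta\in Y\setminus X$. Then $\xi\notin X$ or
$\zeta\notin X$, so that $f(\{\xi\})$ equals $f(\es)$ or $f(t)$, and the
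last summand is absorbed. It follows that the monoids
\[
M_X=\bigl\{(f,(x_t)_t)\in F_X\times N^{[\omega_2]^3}\bigm|
x_t=\nu_t^X(f)\text{ whenever }t\nsubseteq X\bigr\}
\]
increase with $X$. Each $M_X$ is isomorphic to $F_X\times N^{[X]^3}$. So
their union $M$ is a conical, strongly separative refinement monoid of size
$\aleph_2$. The element with $f=1$ and all $x_t=2$ is an order-unit.

Put $S=\nabla(M)$. For $s=[(f,(x_t)_t)]$, let $\sigma(s)$ be the support of
$f$, and let $\pi_t(s)=[x_t]\in\nabla(N)$. The maps $\sigma$ and $\pi_t$ are
$(\vee,0)$-homomorphisms, and they have the following properties.
\begin{enumerate}
\item[(S1)] If $\sigma(s)\subseteq\sigma(s')$, then
$\pi_t(s)\leq\pi_t(s')$ for all but finitely many $t$. Indeed, if $s$ and
$s'$ are represented in $M_X$, this holds for all $t\nsubseteq X$.
\item[(S2)] For each $t$, the set $\pi_t^{-1}\{0\}$ is a principal ideal
whose generator has a complement. Indeed, the $t$-th coordinate splits off
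$M$ as a direct factor.
\end{enumerate}

\begin{theorem}\label{T:Aleph2}
If $L$ is a Riesz monoid with $\nabla(L)\cong S$, then no order-unit of $L$
is directly finite.
\end{theorem}

\begin{proof}
Identify $\nabla(L)$ with $S$, and let $e$ be an order-unit of $L$. Put
$g_\xi=\{U\subseteq\omega_2\mid\xi\in U\}$. The unit of $S$ is the join of
two elements, represented in $M_{\{\xi\}}$, whose $\sigma$-values are
$g_\xi$ and its complement. Hence $e=a_\xi+a'_\xi$, where $\sigma[a_\xi]$ is
$g_\xi$ and $\sigma[a'_\xi]$ is its complement.

Let $\xi\neq\eta$. Since $a_\xi\leq a_\eta+a'_\eta$, there are
$d_{\xi\eta}\leq a_\xi,a'_\eta$ and $x_{\xi\eta}\in L$ with
\begin{equation}\label{Eq:d}
a_\xi+x_{\xi\eta}=a_\eta+d_{\xi\eta}.
\end{equation}
Then $\sigma[d_{\xi\eta}]\subseteq g_\xi\setminus g_\eta$ and
$\sigma[x_{\xi\eta}]\supseteq g_\eta\setminus g_\xi$. Let $\chi_{\xi\eta}$
be the characteristic function of $g_\xi\setminus g_\eta$. By (S1), there is
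a finite set $\Psi(\{\xi,\eta\})\supseteq\{\xi,\eta\}$ such that, for all
$t\nsubseteq\Psi(\{\xi,\eta\})$ and for both orderings of the pair,
\[
\pi_t[d_{\xi\eta}]\leq[\nu_t^{\{\xi,\eta\}}(\chi_{\xi\eta})]
\quad\text{and}\quad
\pi_t[x_{\xi\eta}]\geq[\nu_t^{\{\xi,\eta\}}(\chi_{\eta\xi})].
\]

Kuratowski's theorem \cite{Kura} states that, for any map $\Psi$ from pairs
in $\omega_2$ to finite subsets of $\omega_2$, there is a triple
$t=\{\xi<\eta<\zeta\}$ none of whose elements belongs to $\Psi$ of the other
two. Fix such a triple. The definition of $\nu_t$ gives
\[
\nu_t^{\{\xi,\eta\}}(\chi_{\xi\eta})=\eps,\qquad
\nu_t^{\{\xi,\eta\}}(\chi_{\eta\xi})=\nu_t^{\{\xi,\zeta\}}(\chi_{\xi\zeta})
=\nu_t^{\{\eta,\zeta\}}(\chi_{\zeta\eta})=0.
\]
So the element $d=d_{\eta\xi}+d_{\xi\zeta}+d_{\zeta\eta}$ satisfies
$\pi_t[d]=0$, while $\pi_t[x_{\eta\xi}]\neq0$. By \eqref{Eq:d},
\[
a_\eta+x_{\eta\xi}=a_\xi+d_{\eta\xi}\leq a_\zeta+d_{\xi\zeta}+d_{\eta\xi}
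\leq a_\eta+d.
\]
Adding $a'_\eta$, we get $e+x_{\eta\xi}\leq e+d$. Now apply (S2) and
Lemma~\ref{L:Factor}.
\end{proof}

By Theorem~\ref{T:DFMon}, the size $\aleph_2$ is optimal. In a cancellative
monoid every element is directly finite, so we obtain the answer to
\cite[Problem~2]{Wehr04}.

\begin{corollary}\label{C:Pb2}
The strongly separative refinement monoid $M$ satisfies
$\nabla(M)\ncong\nabla(G^+)$ for every interpolation group $G$. Furthermore,
$\nabla(M)$ is not the semilattice of finitely generated,
idempotent-generated ideals of any directly finite exchange ring.
\end{corollary}

\begin{remark}\label{R:Cones}
The cone $L^*=\operatorname{Hom}(L,[0,\infty])$ of a monoid $L$ determines
$\nabla(L)$, because its idempotents correspond to the ideals of
$\nabla(L)$. The cone $N^*$ is isomorphic to $(G^+)^*$ for the lexicographic
product $G=\ZZ\times\ZZ$. Thus $M^*$ is a projective limit of cones
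$(G^+)^*$ of dimension groups $G$, without being such a cone itself. Any
description of these cones by properties that pass to projective limits,
such as those considered by M. Moodie and L. Robert in \cite{MoRo},
therefore requires a restriction on size. We use no result of \cite{MoRo}.
\end{remark}

\section{From finite stable rank to dimension groups}\label{S:Dim}

Consider the following condition on a monoid:
\begin{equation}\tag{F}
(n+1)x\leq nx+y\quad\text{implies}\quad x\propto y,
\qquad\text{for all }x,\ y\text{ and }n\geq1.
\end{equation}
By Lemma~\ref{L:F}, it holds if all elements have finite stable rank. The
proof of Proposition~\ref{P:Riesz} shows precisely that $T$ forces (F) to
fail. We now prove a converse. For countable semilattices the conclusion is
known, see \cite[Theorem~5.2]{GoWe}. For related passages from
non-cancellative monoids to dimension groups, see \cite{PeRo,MoRo}.

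\begin{theorem}\label{T:Dim}
Let $M$ be a refinement monoid satisfying \textup{(F)}. If
$|\nabla(M)|\leq\aleph_1$, then $\nabla(M)\cong\nabla(G^+)$ for some
dimension group $G$.
\end{theorem}

We begin with three reductions, each of which preserves refinement, (F), and
the semilattice $S=\nabla(M)$. Factor out the group of units. Pass to an
elementary submonoid of size at most $\aleph_1$ that meets every class
$[x]$. Then take the direct limit of
$M\xrightarrow{2}M\xrightarrow{3}M\xrightarrow{4}\cdots$. Thus we may assume
that $M$ is conical, has size at most $\aleph_1$, and is uniquely divisible,
so that $\QQ^+$ acts on it.

We use H. Dobbertin's theorem \cite{Dobb}: \emph{for every element $e$ of a
conical refinement monoid $M$ of size at most $\aleph_1$, there are a
Boolean algebra $B_e$ and a finitely additive map $\mu\colon B_e\to M$, with
$\mu(1)=e$ and $\mu^{-1}\{0\}=\{0\}$, such that whenever $\mu(b)=x+y$, the
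element $b$ is a disjoint join of two elements of measures $x$ and $y$.}

Let $E$ be the direct sum, over $e\in M$, of the vector lattices of rational
step functions on $B_e$. Integration gives a surjective, additive,
$\QQ^+$-homogeneous map $\mu\colon E^+\to M$ that vanishes only at $0$. By
refinement in $M$,
\begin{equation}\label{Eq:V}
\text{if }\mu(u)=x+y,\text{ then }u=v+w\text{ with }v,w\in E^+,\
\mu(v)=x,\ \mu(w)=y.
\end{equation}
For $u\in E$, put $s(u)=[\mu(|u|)]\in S$. For an ideal $I$ of $S$, put
$E_I=\{u\mid s(u)\in I\}$; we write $E_a$ if $I$ is generated by $a$. These
are subspaces, and $E_{I\cap J}=E_I\cap E_J$. By \eqref{Eq:V}, also
$E_{I\vee J}=E_I+E_J$. So they form a distributive lattice of subspaces. By
the Chinese Remainder Theorem, finitely many of their cosets have a common
element as soon as any two of them do.

Say that $u\in E$ \emph{represents} $x\in M$ if $u=u'-u''$ for some
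$u',u''\in E^+$ with
\[
\mu(u')=\mu(u'')+x\quad\text{and}\quad\mu(u'')\propto x.
\]
This relation is compatible with sums and with positive scalars, and every
$u\in E^+$ represents $\mu(u)$. Let $P$ be the set of all elements that
represent some $x$. It is a cone containing $E^+$. Write $u\pre v$ if
$v-u\in P$.

\begin{lemma}\label{L:Rep}\hfill
\begin{enumerate}
\item If $u$ represents $x$, then $s(u)=[x]$.
\item If $u\in P$, $v\in E$ and $s(v)\leq s(u)$, then $v\pre ku$ for some
$k\geq1$.
\item If $u$ represents $x+y$, then $u=v+w$, where $v$ represents $x$ and
$w$ represents~$y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $|u|\leq u'+u''$, we have $s(u)\leq[x]$. Since $u'\leq u''+|u|$,
we have $\mu(u'')+x\leq\mu(u'')+\mu(|u|)$. As $\mu(u'')\leq nx$ for some
$n$, it follows that $(n+1)x\leq nx+\mu(|u|)$. Now apply (F).

(2) Let $u$ represent $x$. There are $k$ and $y$ with $\mu(|v|)+y=(k-1)x$.
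Then $ku-|v|=ku'-(ku''+|v|)$ represents $x+y$, and $|v|-v\in E^+$.

(3) Write $\mu(u'')=x'+y'$ with $x'\propto x$ and $y'\propto y$. Then
$\mu(u')=(x'+x)+(y'+y)$. Split $u'$ and $u''$ accordingly, using
\eqref{Eq:V}.
\end{proof}

By (1), $s\colon P\to S$ is a surjective homomorphism that vanishes only at
$0$. Hence $G=(E,\pre)$ is a partially ordered group, which is clearly
directed and unperforated. By (2), $s$ induces an isomorphism
$\nabla(G^+)\cong S$. We also note that $f\pre h\pre g$ implies
$s(h-f)\leq s(g-f)$, and hence $s(h)\leq s(f)\vee s(g)$.

It remains to prove interpolation. We first do so when one of the four gaps
is large.

\begin{lemma}\label{L:Gap}
Let $f_0,f_1\pre g_0,g_1$. Suppose that all four elements lie in
$E_{s(g_j-f_i)}$ for some $i$ and $j$. Then $f_0,f_1\pre h\pre g_0,g_1$ for
some $h$.
\end{lemma}

\begin{proof}
We may assume that $i=j=1$. Put $u_0=g_0-f_0$, $u_1=g_1-f_1$, $v_0=g_1-f_0$,
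$v_1=g_0-f_1$. Let $u_i$ represent $x_i$, let $v_j$ represent $y_j$, and put
$y=y_0+y_1$. We have $x_0\propto x_1$, because $s(u_0)\leq s(u_1)$. The
equation $u_0+u_1=v_0+v_1$ gives
\[
x_0+x_1+z=y+z,\quad\text{where }z=\mu(u_0''+u_1''+v_0''+v_1'')\propto y.
\]
Hence $k(x_0+x_1)+z=ky+z$ for all $k$. Choose $m$ with $x_0\leq mx_1$ and
$z\leq my$. Then $(k+k/m)x_0\leq(k+m)y$. Taking $k>m^2$, we get $x_0\leq ry$
for a rational $r<1$.

So $x_0=t_0+t_1$ with $t_j\leq ry_j$. Write $y_j=t_j+t'_j$ with
$t'_j\geq(1-r)y_j$. By Lemma~\ref{L:Rep}(3), $u_0=w_0+w_1$, where $w_j$
represents $t_j$. Then $v_j-w_j=(v_j'+w_j'')-(v_j''+w_j')$ represents
$t'_j$, because $\mu(v_j''+w_j')\propto y_j\propto t'_j$. Thus
$0\pre w_j\pre v_j$, and $h=f_0+w_0=g_0-w_1$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Dim}}]
Let $f_0,f_1\pre g_0,g_1$, and put $c_{ij}=s(g_j-f_i)$. We have
$c_{00}\vee c_{11}=c_{01}\vee c_{10}$. Consider the four cosets
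$f_i+E_{c_{ij}}=g_j+E_{c_{ij}}$. Two of them with a common index share an
$f_i$ or a $g_j$. Two with no common index also meet, because
\[
f_0-f_1\in E_{c_{00}\vee c_{10}}\subseteq
E_{c_{00}}+E_{c_{11}}=E_{c_{01}}+E_{c_{10}}.
\]
So the four cosets have a common element. After a translation, we may assume
that $f_i,g_j\in E_{c_{ij}}$ for all $i$, $j$. Each interpolation below is
an application of Lemma~\ref{L:Gap}, and we indicate the large gap.

\emph{Step 1. There is $q\in P$, with $s(q)\leq c_{ij}$ for all $i$, $j$,
such that $f_i\pre q$ and $-q\pre g_j$ for all $i$, $j$.}
Choose $t'$ with $f_0,0\pre t'\pre|f_0|,|g_0|$. The large gap is
$|g_0|-f_0$, whose $s$-value is at least $c_{00}$. Then $s(t')\leq s(f_0)$.
Next choose $t$ with $f_0,0\pre t\pre t',|g_1|$; the large gap is
$|g_1|-f_0$. Since $s(t)\leq s(g_0),s(g_1)$, the element $s(t)$ lies below
all $c_{ij}$. By symmetry, there are similar elements above $f_1$, $-g_0$
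and $-g_1$. Let $q$ be the sum of these four elements.

\emph{Step 2. Moving the lower elements into $E_{s(q)}$.}
By Lemma~\ref{L:Rep}(2), there is a rational $\delta\in(0,1)$ with
$2\delta q\pre g_j-f_i$ for all $i$, $j$. Put $g'_j=g_j-\delta q$. Then
$-2q\pre g'_j$ and $\frac12(g_j-f_i)\pre g'_j-f_i$, so that
$s(g'_j-f_i)\geq c_{ij}$. For each $i$, choose successively $h_i$ and $f'_i$
with
\[
f_i,-2q\pre h_i\pre q,g'_0\qquad\text{and}\qquad
f_i,-2q\pre f'_i\pre h_i,g'_1.
\]
The large gaps are $g'_0-f_i$ and $g'_1-f_i$; for the second, note that
$s(h_i)\leq s(q)$. We now have $s(f'_i)\leq s(q)$, $f_i\pre f'_i\pre q$, and
$\delta q\pre g_j-f'_i$ for all $i$, $j$.

\emph{Step 3.}
We have $s(g_j-f'_0)\geq s(q)$. So $E_{s(g_j-f'_0)}$ contains $E_{s(q)}$,
and hence also~$g_j$. Choose $h'$ with $f'_0,f'_1\pre h'\pre q,g_0$; the
large gap is $g_0-f'_0$. Then $s(h')\leq s(q)$. Finally choose $h$ with
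$f'_0,f'_1\pre h\pre h',g_1$; the large gap is $g_1-f'_0$. This $h$
satisfies $f_0,f_1\pre h\pre g_0,g_1$.
\end{proof}

\begin{corollary}\label{C:Equiv}
Let $K$ be a field. For a distributive \jzus\ $S$ of size at most
$\aleph_1$, the following are equivalent:
\begin{enumerate}
\item $S\cong\Idc R$ for a unital locally matricial $K$-algebra $R$;
\item $S$ is the semilattice of finitely generated, idempotent-generated
ideals of an exchange ring all of whose corners have finite stable rank;
\item $S\cong\nabla(M)$ for a refinement monoid $M$ all of whose elements
have finite stable rank;
\item $S\cong\nabla(G^+)$ for a dimension group $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
A locally matricial algebra and its corners are unit-regular, so (1) implies
(2). The facts recalled in Section~\ref{S:Basic} show that (2) implies (3).
Lemma~\ref{L:F} and Theorem~\ref{T:Dim} show that (3) implies (4). In (4),
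the group $G$ has an order-unit, and we may assume that $|G|\leq\aleph_1$ by
passing to an elementary substructure. By \cite[Theorem~1.5]{GoHa}, such a
group is $K_0(R)$ for a unital locally matricial $K$-algebra $R$. Then
$\Idc R\cong\nabla(V(R))\cong S$.
\end{proof}

By Corollary~\ref{C:Pb2}, both Theorem~\ref{T:Dim} and the implication from
(3) to (4) fail in size~$\aleph_2$.

\section{Open problems}\label{S:Pbs}

The rings of Theorem~\ref{T:DFRing} are not claimed to be exchange rings,
and we have not obtained the common refinement of Theorems \ref{T:DFMon}
and~\ref{T:DFRing}.

\begin{problem}
Is every distributive \jzus\ of size $\aleph_1$ represented by a directly
finite exchange ring, or even by a directly finite regular ring? Is it
represented by the closed ideals of a finite unital C*-algebra?
\end{problem}

By Theorem~\ref{T:Main} and Proposition~\ref{P:Riesz}, a ring solving this
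problem for $T$ cannot be stably finite.

Dobbertin's theorem needs refinement, while the obstruction of \cite{Wehr04}
needs only Riesz decomposition.

\begin{problem}
Does Theorem~\ref{T:Dim} hold for Riesz monoids?
\end{problem}

Finally, none of the conditions of Corollary~\ref{C:Equiv} is stated in
terms of $S$ alone.

\begin{problem}
Find an intrinsic description of the semilattices of size $\aleph_1$ that
satisfy these conditions.
\end{problem}

\end{document}
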